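# The central limit theorem in Mallows distance from the AM–GM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that normalised sums of i.i.d. random variables with finite variance converge to the normal law in the Mallows (quadratic Wasserstein) distance. We couple a slightly smoothed sum to a normal variable by an increasing map $T$ and compute their covariance twice. One formula contains $T'$ and the other contains $1/T'$. The inequality $a+b\ge 2\sqrt{ab}$ eliminates $T$, and only the law of large numbers is left. We then deduce the $L^r$ version. The same device also gives the optimal rate under a fourth moment, with constant $3/2$.

## 1. Introduction

The Mallows distance is $d_r(X,Y)=\inf\|X'-Y'\|_r$, where the infimum is over all couplings $(X',Y')$ of the two laws. Throughout, $X_1,X_2,\dots$ are i.i.d. with mean $0$ and finite positive variance, which we scale to be $1$, and
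$$S_n=\frac{X_1+\dots+X_n}{\sqrt n}.$$
The variables $G,G_1,G_2,\dots$ are independent standard normals, independent of the $X_i$, with distribution function $\Phi$. We write $\mathbb E[A;B]$ for $\mathbb E[A\mathbf 1_B]$.

The main theorem of Johnson and Samworth [13, Theorem 1.2] and its extension [13, Theorem 3.2] are the following.

**Theorem 1.** $d_2(S_n,G)\to0$ as $n\to\infty$.

**Theorem 2.** If $\mathbb E|X_1|^r<\infty$ for some $r>2$, then $d_r(S_n,G)\to0$.

Their results on stable laws are independent of these and are not discussed here.

### Known proofs

*Subadditivity.* Tanaka [20] and Cuesta and Matrán [9] proved Theorem 1 under a fourth moment, and Johnson and Samworth under a second moment. The argument in [13] shows that $d_2^2$ is subadditive, characterises the equality case, extracts a limit by compactness and uniform integrability, and passes from powers of two to all $n$. The most elementary version I know is Chin's [8], which also treats triangular arrays. It still needs the optimality of the quantile coupling, the equality case and a compactness argument.

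*Through weak convergence.* Theorem 1 follows from the classical central limit theorem, because weak convergence together with convergence of second moments implies convergence in $d_2$ [2, Lemma 8.3]. A complete proof must establish both facts. The first comes from Lévy's continuity theorem or, more simply, from Lindeberg's swapping and Taylor estimates [7, 15]. The second uses an almost sure representation and uniform integrability.

*Skorokhod embedding.* This reduces Theorem 1 to the law of large numbers, once Brownian motion, the strong Markov property and the embedding theorem [17] are available.

*Stein kernels.* Cacoullos, Papathanasiou and Utev [5] used the kernel $\tau$ defined below to bound the total variation distance to the normal law, and deduced a central limit theorem for laws with densities. Ledoux, Nourdin and Peccati [14, Proposition 3.1] proved $d_2\le\|\tau-1\|_2$ by estimating Fisher information along the Ornstein–Uhlenbeck semigroup. Bounds in terms of $\|\sqrt\tau-1\|_2$ follow by coupling diffusions; see Fathi and Mikulincer [11], who describe such estimates as folklore.

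### What is new

The contribution is the proof of Theorem 1 in Section 2. To my knowledge, its central step is new: it applies one integration by parts formula both to the transport map and to its inverse, and adds the results.

That section uses only one-variable calculus and basic integration theory. It quotes no probabilistic limit theorem and no property of $d_2$ other than the definition. It needs no weak convergence, compactness, equality case, Taylor estimate, characteristic function, Stein equation or stochastic process. The classical central limit theorem is a consequence, since $|\mathbb Eh(S_n)-\mathbb Eh(G)|\le d_2(S_n,G)$ for every $1$-Lipschitz $h$.

The ingredients are old. The integration by parts formula is in Stein [18, Lecture VI] and [5]. Gaussian integration by parts is applied to a monotone map in Talagrand's proof of his transport inequality [19].

Section 3 deduces Theorem 2. Section 4 is a supplement, in which the same step gives a rate.

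**Theorem 3.** For every $n\ge1$,
$$d_2(S_n,G)\le\frac32\sqrt{\frac{\mathbb EX_1^4}{n}}.$$

The order $n^{-1/2}$ was conjectured in [13, Section 4] and proved by Rio [16]. See [3] for an entropic proof and [4, 10] for multivariate bounds. For Theorem 3, I claim only the short proof and the constant it yields.

## 2. Proof of Theorem 1

**Lemma (integration by parts).** Let $Y$ have mean $0$, variance $1$ and a positive density $p$. Put $\tau(y)=\mathbb E[Y;Y>y]/p(y)$. Then $\tau\ge0$, and
$$\mathbb E[Yf(Y)]=\mathbb E[\tau(Y)f'(Y)]\tag{1}$$
for every increasing $C^1$ function $f$ with $\mathbb Ef(Y)^2<\infty$.

*Proof.* For each $y$, the variable $Y(\mathbf 1_{y<Y}-\mathbf 1_{y<0})$ is nonnegative and has mean $\tau(y)p(y)$. Multiply
$$f(Y)-f(0)=\int_{\mathbb R} f'(y)\,(\mathbf 1_{y<Y}-\mathbf 1_{y<0})\,dy$$
by $Y$ and take expectations, using Tonelli's theorem. ∎

Taking $f(y)=y$ gives $\mathbb E\tau(Y)=1$. For a standard normal variable $\tau\equiv1$, because $\int_y^\infty xe^{-x^2/2}\,dx=e^{-y^2/2}$.

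**The coupling.** Fix $\theta\in(0,1)$ and set
$$Y_i=\theta X_i+\sqrt{1-\theta^2}\,G_i,\qquad W=\frac{Y_1+\dots+Y_n}{\sqrt n}.$$
These variables have mean $0$ and variance $1$, and $\mathbb E(S_n-W)^2=2-2\theta$. Each has an independent normal summand, so each has a positive continuous density.

Let $F$ be the distribution function of $W$ and put $T=\Phi^{-1}\circ F$. Then $T$ is a $C^1$ bijection of $\mathbb R$ with $T'>0$, and $Z=T(W)$ is standard normal.

**The covariance, computed twice.** Apply (1) to $Z$, with $f=T^{-1}$:
$$\mathbb E[WZ]=\mathbb E\frac1{T'(W)}.\tag{2}$$

Now let $\tau$ be the function that the lemma associates with $Y_1$. Apply (1) to $Y_i$ with the other $Y_j$ held fixed. This is allowed for almost all of their values, since $\mathbb ET(W)^2=1$. It gives $\mathbb E[Y_iT(W)]=n^{-1/2}\,\mathbb E[\tau(Y_i)T'(W)]$. Summing over $i$ and dividing by $\sqrt n$,
$$\mathbb E[WZ]=\mathbb E[V_nT'(W)],\qquad\text{where } V_n=\frac1n\sum_{i=1}^n\tau(Y_i).\tag{3}$$

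Add (2) and (3). Since $V_nT'+1/T'\ge2\sqrt{V_n}$ and $\mathbb EV_n=1$,
$$\mathbb E(W-Z)^2=2-2\,\mathbb E[WZ]\le 2-2\,\mathbb E\sqrt{V_n}=\mathbb E\big(\sqrt{V_n}-1\big)^2\le\mathbb E|V_n-1|.$$
Therefore
$$d_2(S_n,G)\le\|S_n-Z\|_2\le\sqrt{2-2\theta}+\sqrt{\mathbb E|V_n-1|}.\tag{4}$$

**The limit.** The $\tau(Y_i)$ are i.i.d. with mean $1$, so $\mathbb E|V_n-1|\to0$ by the law of large numbers. For completeness, write $\tau=\min(\tau,K)+(\tau-K)_+$ and bound the contribution of the first part by its standard deviation. This gives
$$\mathbb E|V_n-1|\le K/\sqrt n+2\,\mathbb E(\tau(Y_1)-K)_+,$$
and the last term tends to $0$ as $K\to\infty$.

In (4), let $n\to\infty$ and then $\theta\to1$. ∎

## 3. Proof of Theorem 2

This is a routine truncation. It uses a form of the Marcinkiewicz–Zygmund inequality: for centred i.i.d. variables $\xi_i$ and $s\ge2$,
$$\Big\|\frac1{\sqrt n}\sum_{i=1}^n\xi_i\Big\|_s\le C_s\|\xi_1\|_s,\qquad C_s=\frac{2\|G\|_s}{\|G\|_1}.\tag{5}$$

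Here is the usual symmetrisation proof. Let $\eta_i=\xi_i-\tilde\xi_i$, where $(\tilde\xi_i)$ is an independent copy of $(\xi_i)$ and both sequences are independent of $(G_i)$. Conditional Jensen, the symmetry of the $\eta_i$ and Minkowski's inequality give
$$\|G\|_1\Big\|\sum\xi_i\Big\|_s\le\Big\|\sum|G_i|\eta_i\Big\|_s=\Big\|\sum G_i\eta_i\Big\|_s=\|G\|_s\Big\|\sum\eta_i^2\Big\|_{s/2}^{1/2}\le2\sqrt n\,\|G\|_s\|\xi_1\|_s .$$

By (4), with $\theta=\theta_n\to1$ slowly enough, there are standard normal variables $Z_n$ on the same space as the $X_i$ such that $\|S_n-Z_n\|_2\to0$.

Fix $K,t>0$. Put
$$X_i'=X_i\mathbf 1_{|X_i|\le K}-\mathbb E[X_i;|X_i|\le K],\qquad X_i''=X_i-X_i',$$
and let $S_n'$ and $S_n''$ be the corresponding normalised sums. Splitting on the event $\{|S_n-Z_n|>t\}$ and using Cauchy–Schwarz,
$$\|S_n-Z_n\|_r\le t+\|S_n''\|_r+\|S_n'-Z_n\|_{2r}\;\mathbb P(|S_n-Z_n|>t)^{1/(2r)}.$$
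Since $X_1'$ is bounded, (5) shows that $\|S_n'-Z_n\|_{2r}$ is bounded in $n$. The probability tends to $0$. Hence, by (5) again,
$$\limsup_{n\to\infty} d_r(S_n,G)\le t+C_r\|X_1''\|_r\le t+2C_r\|X_1\mathbf 1_{|X_1|>K}\|_r.$$
Let $t\to0$ and $K\to\infty$. ∎

## 4. Supplement: proof of Theorem 3

To obtain the rate, we smooth with a single variable of size $n^{-1/2}$. The right choice is the zero-bias variable of Goldstein and Reinert [12]. This smoothing, and identity (8) below, are due to Bhattacharjee and Goldstein [1], who extended an idea of Chatterjee [6]. We include the proof.

Write $X=X_1$ and $S=S_n$, and assume $m=\mathbb EX^4<\infty$. The proof of the lemma, with Fubini's theorem in place of Tonelli's, gives
$$\mathbb E[Af(B)]=\int_{\mathbb R}f'(y)\,\mathbb E[A;B>y]\,dy\tag{6}$$
whenever $\mathbb EA=0$, $f$ is $C^1$, and $A\int_0^B|f'|$ is integrable.

**Step 1: the smoothing variable.** The function $y\mapsto\mathbb E[X;X>y]$ is nonnegative, as in the lemma, and has integral $1$ by (6). Let $X^*$ have this density and be independent of everything else. By (6),
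$$\mathbb Eg'(X^*)=\mathbb E[Xg(X)]\tag{7}$$
for every $C^1$ function $g$ with $g'(y)=O(1+y^2)$. In particular, $\mathbb EX^*=\mathbb EX^3/2$ and $\mathbb E(X^*)^2=m/3$.

Let $f$ be bounded with a bounded continuous derivative. Apply (7) to $g(y)=(y-x)f(x+y)$, multiply by $x$, and integrate $x$ against the law of $X$:
$$\mathbb E[Xf(X+X^*)]-\mathbb E[X(X-X^*)f'(X+X^*)]=\mathbb E[X_1X_2(X_2-X_1)f(X_1+X_2)].$$
The right side is $0$, since it changes sign when $X_1$ and $X_2$ are exchanged.

Put $U=S+X^*/\sqrt n$. Applying the last identity to each $X_i$, with the other $X_j$ held fixed, yields
$$\mathbb E[Sf(U)]=\mathbb E[\Gamma f'(U)],\qquad\text{where }\Gamma=\frac1n\sum_{i=1}^nX_i(X_i-X^*).\tag{8}$$
Given $X^*$, the summands of $\Gamma$ are i.i.d. with mean $1$. So $\mathbb E\Gamma=1$ and
$$\mathbb E(\Gamma-1)^2\le\frac{\mathbb E(X^2-XX^*)^2}{n}=\frac{m-(\mathbb EX^3)^2+m/3}{n}\le\frac{4m}{3n}.\tag{9}$$

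**Step 2: two densities.** Fix $\varepsilon>0$ and let $\varphi_\varepsilon$ be the density of $\varepsilon G$. Set $N=X^*/\sqrt n+\varepsilon G$ and $W=S+N$. Then $W$ has the positive continuous density $p(w)=\mathbb E\varphi_\varepsilon(U-w)$.

Since $S$ is centred and independent of $N$,
$$q(w):=\mathbb E[S;W>w]=\mathbb E\big[S(\mathbf 1_{S+N>w}-\mathbf 1_{N>w})\big]\ge0.$$
By (8) with $f(u)=\Phi((u-w)/\varepsilon)$, we also have $q(w)=\mathbb E[\Gamma\varphi_\varepsilon(U-w)]$. Thus $\int q=1$, and Cauchy–Schwarz gives
$$(q(w)-p(w))^2\le p(w)\,\mathbb E\big[(\Gamma-1)^2\varphi_\varepsilon(U-w)\big].$$
Together with (9), this yields
$$2-2\int\sqrt{pq}=\int(\sqrt q-\sqrt p)^2\le\int\frac{(q-p)^2}{p}\le\frac{4m}{3n}.\tag{10}$$

**Step 3: AM–GM.** Define $T$ and $Z=T(W)$ from this $W$ as in Section 2. Formula (2) still holds, since it uses only that $W$ is square integrable with a positive continuous density. Add it to (6), taken with $A=S$, $B=W$ and $f=T$:
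$$\mathbb E[SZ]+\mathbb E[WZ]=\int\Big(qT'+\frac p{T'}\Big)\ge2\int\sqrt{pq}.$$

Let $\delta=\|S-Z\|_2$ and $b=\|N\|_2$, so that $b^2=m/(3n)+\varepsilon^2$. Using $\mathbb E[NS]=0$ and (10),
$$\delta^2=2-\mathbb E[SZ]-\mathbb E[WZ]+\mathbb E[N(Z-S)]\le4b^2+b\delta.$$
Hence $d_2(S_n,G)\le\delta\le\frac{1+\sqrt{17}}2\,b$. Let $\varepsilon\to0$ and note that $\frac{1+\sqrt{17}}{2\sqrt3}<\frac32$. ∎
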